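\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Dimension of sponges is not piecewise analytic]{The Hausdorff dimension of self-affine sponges is not piecewise analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

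\begin{abstract}
We derive an asymptotic max--min formula for the Hausdorff dimension of a family of Bara\'nski sponges, by sorting cylinders according to their type and averaging over scales. As an application, in every ambient dimension $d\ge 21$, the Hausdorff dimension of strongly separated Bara\'nski sponges is not a piecewise real-analytic function of the contraction ratios, even locally. This answers a question of Das and Simmons.
\end{abstract}
\maketitle

\section{Introduction}
This paper studies how the Hausdorff dimension of a self-affine sponge depends on its contraction ratios, and shows that phase transitions of this function can accumulate inside the parameter space.

The sponges we consider are the following.
\begin{definition}
Let $\cA_1,\dots,\cA_d$ be finite alphabets and let $E\subset\prod_i\cA_i$ be a nonempty \emph{digit set}. For $a\in\cA_i$, let $f_{i,a}\colon[0,1]\to[0,1]$ be a similarity of ratio $e^{-\chi_i(a)}<1$. Assume that, for each $i$, the intervals $f_{i,a}([0,1])$, $a\in\cA_i$, are pairwise disjoint. The attractor $K_\chi\subset\R^d$ of the maps $f_{1,a_1}\times\dots\times f_{d,a_d}$, $(a_1,\dots,a_d)\in E$, is called a \emph{strongly Bara\'nski sponge}.
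\end{definition}
\noindent For a general Bara\'nski sponge, the intervals may share endpoints. The dimension of $K_\chi$ does not depend on the positions of the intervals, so it defines a function
\[
D(\chi)=\dim_H K_\chi\quad\text{on}\quad \cX_E=\Big\{\chi:\ \sum_{a\in\cA_i}e^{-\chi_i(a)}<1\text{ for all }i\Big\},
\]
an open subset of a Euclidean space.

For conformal repellers, Ruelle \cite{Ruelle} proved that the dimension varies real-analytically in analytic families. In the non-conformal setting, dimension formulas for carpets were found by Bedford \cite{Bedford}, McMullen \cite{McMullen}, Lalley and Gatzouras \cite{LG}, and Bara\'nski \cite{Baranski}. Sponges with a single linear part were treated by Kenyon and Peres \cite{KP}. In these cases the dimension is the largest dimension of a Bernoulli measure. The maximizer need not be unique \cite{BF}, so the natural regularity to expect is piecewise analyticity. For $d=2$ this does hold. Bara\'nski's formula defines $D$ in the real exponential field, and hence $\cX_E$ splits into finitely many definable cells on each of which $D$ is analytic \cite{Wilkie,DM}.

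For $d\ge3$, Das and Simmons \cite{DS} discovered sponges whose dimension exceeds the supremum of the dimensions of all invariant measures. They expressed $D$ as a supremum over product measures whose marginals vary periodically in logarithmic time, and proved that $D$ is continuous. They then asked whether the Hausdorff dimension is real-analytic, or at least piecewise real-analytic, on the space of Bara\'nski sponges or on that of strongly Bara\'nski sponges \cite[Section 9]{DS}. Their formula has since been extended to random sponges \cite{BB}. Other recent advances concern systems with irreducible linear parts \cite{LPZ} and the nonexistence of the box dimension \cite{Box}. To our knowledge, the question of piecewise analyticity has remained open.

Our first result shows that, near one particular sponge, $D$ solves an optimization problem over the orbits of a linear flow. Throughout, $A$ is an antisymmetric and $G$ a symmetric real $n\times n$ matrix, and
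\[
V_G(z)=z\cdot Gz-\|z\|_4^4,\qquad \|z\|_4^4=\sum_{k=1}^n z_k^4\qquad(z\in\R^n).
\]
\begin{theorem}\label{thm:flow}
Let $n\ge1$ and $d\ge4n+1$. There exist a digit set $E$ with $d$ coordinates, a point $\chi^0\in\cX_E$, a constant $\gamma>0$, and a real-analytic map $(A,G,\tau)\mapsto\chi(A,G,\tau)\in\cX_E$, defined on a neighborhood of $\{\tau=0\}$ and equal to $\chi^0$ when $\tau=0$, such that for all $A$ and $G$,
\[
\lim_{\tau\to0^+}\frac{D(\chi(A,G,\tau))-D(\chi^0)}{\gamma\tau^{20}}=\max_{z\in\R^n}\ \inf_{t\in\R}\ V_G(e^{tA}z).
\]
\end{theorem}
\noindent The right-hand side detects whether the frequencies of $A$ are commensurable (Example \ref{ex:rational}). An irregular limit alone does not force $D$ to have singular points, but a quantitative form of the theorem does.
\begin{theorem}\label{thm:kinks}
Let $d\ge21$. There exist a digit set $E$ with $d$ coordinates and a real-analytic arc $\eps\mapsto\chi^\eps\in\cX_E$, defined near $\eps=0$, with the following property. Let $\Gamma$ be any continuous arc in $\cX_E$ with $\Gamma(\eps)=\chi^\eps+O(\eps^{83})$ as $\eps\to0^+$. Then for every large integer $q$ there is an $\eps$ with $q\le1/\eps\le q+\frac1{10}$ such that $D\colon\cX_E\to\R$ is not differentiable at $\Gamma(\eps)$.
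\end{theorem}
\noindent Since $\Gamma$ may be perturbed in every direction, the singular points cannot be confined to the walls of a reasonable decomposition of $\cX_E$.
\begin{corollary}\label{cor:main}
Let $E$ and $\chi^0$ be as in Theorem \ref{thm:kinks}, and let $U\subset\cX_E$ be an open neighborhood of $\chi^0$. Let $Z\subset U$ be relatively closed and nowhere dense, and suppose that $Z$ is subanalytic in $U$ or definable in an o-minimal expansion of the real field. Then $D$ fails to be differentiable at some point of $U\setminus Z$.
\end{corollary}
\noindent For instance, $Z$ may be a locally finite union of analytic hypersurfaces, or the union of the lower-dimensional strata of a subanalytic stratification. Thus $D$ is not piecewise analytic, nor even piecewise differentiable, on any neighborhood of $\chi^0$. The question of Das and Simmons therefore has a negative answer for both classes of sponges.

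The proof adapts the method by which Ban, Lai and Wu \cite{BLW} computed the Hausdorff dimension of irreducible Markov hom tree-shifts. They sort configurations by their sequence of types, cover each class at its cheapest scale, and bound the minimum over scales by a weighted average with a well-chosen weight. In their problem the minimax theorem supplies one weight that serves all classes. Here the weight has to depend on the class. Translates of a fixed bump first show that a class of large dimension nearly follows the flow $e^{tA}$, and the bump is then centered at the worst point of the orbit.

The closest earlier work is \cite{DS}. Proposition \ref{prop:types} below is a localized version of their dimension formula. The use of large groups of digits with slowly rotating frequencies also comes from their example. The way a vector field is encoded in a variational problem goes back to Ma\~n\'e \cite{Mane}.

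Section \ref{sec:prelim} fixes notation and constructs the sponges. Theorem \ref{thm:flow} is proved in Section \ref{sec:flow}, and Theorem \ref{thm:kinks} and Corollary \ref{cor:main} in Section \ref{sec:kinks}. Section \ref{sec:discussion} lists what remains open. Two computations are postponed to Appendix \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelim}
\begin{table}[ht]
\centering
\begin{tabular}{c l}
\hline
$\dim_\chi$ & Hausdorff dimension in $E^\N$ for the metric $\rho_\chi$\\
$\Sigma$ & the set $\{-1,1\}^n$ of sign vectors\\
$X$, $X^\omega$ & a path; the path of partial sums of the signs of $\omega$\\
$T_i(X,R)$ & time at which coordinate $i$ reaches the scale $e^{-R}$\\
$\cH(X,R)$ & entropy of the path $X$ at the scale $e^{-R}$\\
$x(u)$, $p(u)$ & running mean and velocity of $X$ at time $e^u$\\
$\delta(u)$ & $e^{-u}\cH(X,e^u)-s_0$\\
$\av{f}$ & weighted average of $f$ over scales\\
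\hline
\end{tabular}
\medskip
\caption{Frequently used notation}
\end{table}

We work in the symbolic space $E^\N$. For $\omega\in E^\N$, let $\omega_{m,i}\in\cA_i$ be the $i$-th coordinate of the $m$-th digit, and put $S_m\chi_i(\omega)=\sum_{l\le m}\chi_i(\omega_{l,i})$. For any $\chi$ with positive entries, define the ultrametric
\[
\rho_\chi(\omega,\omega')=\max_i\exp\big(-S_{m_i}\chi_i(\omega)\big),
\]
where $m_i\in\{0,1,\dots,\infty\}$ is the length of the longest common prefix of the $i$-th coordinates of $\omega$ and $\omega'$. We write $\dim_\chi$ for the corresponding Hausdorff dimension.

If $\chi\in\cX_E$, the gaps between the intervals $f_{i,a}([0,1])$ make the coding map $(E^\N,\rho_\chi)\to K_\chi$ bi-Lipschitz. We may therefore extend $D$ to all positive $\chi$ by $D(\chi)=\dim_\chi E^\N$. We have $D(L\chi)=D(\chi)/L$ for $L>0$, and one large $L$ moves every $\chi$ with entries at least $1$ into $\cX_E$. So it suffices to prove the theorems with parameters whose entries exceed $1$, and we no longer require $\chi\in\cX_E$.

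\begin{lemma}\label{lem:holder}
Let $\Lambda\subset E^\N$ and $\theta>0$. If $\limsup_m S_m\chi_i'(\omega)/S_m\chi_i(\omega)\le\theta$ for all $i$ and all $\omega\in\Lambda$, then $\dim_{\chi'}\Lambda\ge\theta^{-1}\dim_\chi\Lambda$. In particular, $\chi\mapsto\dim_\chi\Lambda$ is locally Lipschitz, uniformly in $\Lambda$.
\end{lemma}
\begin{proof}
For $\theta'>\theta$, the set $\Lambda$ is the union over $k\in\N$ of the subsets on which $S_m\chi_i'\le\theta'S_m\chi_i+k$ for all $m$ and $i$. On such a subset $\rho_\chi^{\theta'}\le e^k\rho_{\chi'}$, which gives the first claim. For the second, take $\theta=\max_{i,a}\chi_i'(a)/\chi_i(a)$ and then exchange $\chi$ and $\chi'$.
\end{proof}

We now construct the digit set. Fix $n$ and $d\ge4n+1$. Let $N$ be a large integer, depending only on $n$, and put $\nu=N\log2$ and $\Sigma=\{-1,1\}^n$. There are $d-4n$ \emph{sign coordinates}, each with alphabet $\Sigma$. There are also $4n$ \emph{counting coordinates} $i=(j,k,\pm)$, where $j\in\{1,2\}$ and $1\le k\le n$, with alphabets
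\[
\cA_{(j,k,\pm)}=\big\{(\sigma,l)\in\Sigma\times\N:\ 1\le l\le2^{N(1\pm\sigma_k)}\big\}.
\]
The set $E$ consists of all tuples whose coordinates carry one and the same $\sigma$, which we call the \emph{sign} of the digit.

To define the contraction ratios, let
\[
\ell_1=1-\tfrac1{\sqrt2},\qquad\ell_2=1+\tfrac1{\sqrt2},\qquad g_1=\tfrac{2+\sqrt2}4,\qquad g_2=\tfrac{2-\sqrt2}4 .
\]
These are the nodes and weights of the two-point Gauss rule for the measure $2e^{-2v}\,dv$ on $(0,\infty)$. Explicitly,
\begin{equation}\label{eq:gauss}
g_1\ell_1^m+g_2\ell_2^m=m!\,2^{-m}\qquad(m=0,1,2,3).
\end{equation}
Define $\beta_j>0$ and $\gamma$ by
\begin{equation}\label{eq:beta}
2\nu e^{-\ell_j}(\beta_j+\beta_j^2)=\tfrac12g_j,\qquad\gamma=\tfrac1{12}-\tfrac12\big(g_1\beta_1^2+g_2\beta_2^2\big),
\end{equation}
so that $\gamma\ge\frac1{24}$ for large $N$. Given $(A,G,\tau)$, put
\[
A_\tau=\tau^4A,\qquad G_\tau=\gamma\tau^{10}G-\tfrac12A_\tau^{T}A_\tau .
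\]
The map $B\mapsto B+B^TB$ has an analytic inverse near $0$. Hence, for large $N$ and $\|A_\tau+G_\tau\|<1$, the equations
\begin{equation}\label{eq:B}
2\nu e^{-\ell_j}(B_j+B_j^TB_j)=g_jM,\qquad M=\tfrac12\Id+A_\tau+G_\tau,
\end{equation}
define matrices $B_1,B_2$ of norm $O(1/\nu)$ that depend analytically on $(A,G,\tau)$. At $\tau=0$ we have $B_j=\beta_j\Id$. The parameter $\chi=\chi(A,G,\tau)$ is given by
\[
\chi_i\equiv1\ \text{ for a sign coordinate},\qquad\chi_{(j,k,\pm)}(\sigma,l)=e^{\ell_j}\big(1\mp(B_j\sigma)_k\big).
\]
Put $c_i=1$ for a sign coordinate and $c_i=e^{\ell_j}$ for $i=(j,k,\pm)$. We take $N$ so large that
\begin{equation}\label{eq:ratio}
0.95\le\chi_i(a)/c_i\le1.05\quad\text{for all $i$ and $a$.}
\end{equation}
In particular, $\chi_i>1$ for every counting coordinate.

From now on, $A$ and $G$ range over a fixed bounded set, and $\tau>0$ is small in terms of this set and $n$. In particular, we assume $\|A_\tau\|+\|G_\tau\|\le\tau^3$. Then
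\begin{equation}\label{eq:Bsize}
\|B_j\|\le C_n\nu^{-1},\qquad\|B_j-\beta_j\Id\|\le C_n\nu^{-1}\tau^3,
\end{equation}
where $C_n$ is independent of $N$, $A$ and $G$. Unless stated otherwise, other constants may depend on $n$, $d$, $N$ and the bounded set.

\section{Hausdorff dimensions and linear flows}\label{sec:flow}
In this section $\chi=\chi(A,G,\tau)$. We first describe the dimension in terms of paths, and then estimate the resulting functional from both sides.

\subsection{Method of types}
A \emph{path} is a Lipschitz map $X\colon[0,\infty)\to\R^n$ with $X(0)=0$ and $\dot X\in[-1,1]^n$ almost everywhere. Paths form a compact metrizable space under locally uniform convergence. For $\omega\in E^\N$, let $X^\omega(m)$ be the sum of the signs of the first $m$ digits, and extend $X^\omega$ to a path by linear interpolation. For $v\in[-1,1]^n$, let
\[
I(v)=\sum_{k=1}^n\Big(\tfrac{1+v_k}2\log(1+v_k)+\tfrac{1-v_k}2\log(1-v_k)\Big)=\sum_{k=1}^n\sum_{m\ge1}\frac{v_k^{2m}}{2m(2m-1)} .
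\]
Thus $n\log2-I(v)$ is the entropy of $n$ independent signs with means $v_1,\dots,v_n$.

For a path $X$, a number $R>0$ and $i=(j,k,\pm)$, let $T_i=T_i(X,R)$ be the solution of
\[
e^{\ell_j}\big(T_i\mp(B_jX(T_i))_k\big)=R .
\]
By \eqref{eq:ratio}, the left-hand side increases in $T_i$ with slope at least $1$. So $T_i$ is well defined, is at most $R$, and is Lipschitz in $X|_{[0,R]}$ for the supremum norm. Define
\begin{equation}\label{eq:H}
\cH(X,R)=\int_0^R\big(n\log2-I(\dot X(t))\big)\,dt+\nu\sum_{i=(j,k,\pm)}\big(T_i\pm X_k(T_i)\big).
\end{equation}
For a path $X$, let $\Lambda_X$ be the set of $\omega$ with $X^\omega(t)-X(t)=o(t)$ as $t\to\infty$. For a closed set $F\subset\R^n$, let $\Lambda(F)$ be the set of $\omega$ for which the sequence $X^\omega(m)/m$ has at least one accumulation point in $F$.

\begin{proposition}\label{prop:types}
Let $s>0$.
\begin{enumerate}[(1)]
\item If $\cH(X,R)\ge sR$ for all $R>0$ and $\dot X\in[-\frac12,\frac12]^n$, then $\dim_\chi\Lambda_X\ge s$.
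\item If $\inf_{R>0}\cH(X,R)/R\le s$ for every path with $X(1)\in F$, then $\dim_\chi\Lambda(F)\le s$.
\end{enumerate}
\end{proposition}
\begin{proof}
The closed ball of radius $e^{-R}$ about $\omega$ is obtained by prescribing the first $\lceil R\rceil$ signs and, in each counting coordinate $i$, the first $\lceil T_i(X^\omega,R)\rceil$ labels $l$. Once the signs are given, the number of choices for these labels is
\begin{equation}\label{eq:labels}
\exp\Big(\nu\sum_{i=(j,k,\pm)}\big(T_i\pm X^\omega_k(T_i)\big)+O(1)\Big),\qquad T_i=T_i(X^\omega,R).
\end{equation}

(1) Choose the digits independently. Let the $m$-th sign have independent entries and mean $X(m)-X(m-1)$, and given the sign, let the labels be independent and uniform. By the strong law of large numbers, almost every $\omega$ lies in $\Lambda_X$. Consequently $T_i(X^\omega,R)=T_i(X,R)+o(R)$.

By the same law, the negative logarithm of the probability of the first $m$ signs is almost surely
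\[
\sum_{l\le m}\big(n\log2-I(X(l)-X(l-1))\big)+o(m).
\]
Since $I$ is convex, this is at least $\int_0^m(n\log2-I(\dot X))\,dt+o(m)$. Together with \eqref{eq:labels}, this shows that the ball of radius $e^{-R}$ about $\omega$ has measure at most $e^{-\cH(X,R)+o(R)}$. The mass distribution principle gives (1).

(2) Write $X^\omega_m(t)=X^\omega(mt)/m$, so that $T_i(X^\omega,mR)=mT_i(X_m^\omega,R)$. Fix $s'>s$. Given a path $X$ with $X(1)\in F$, choose $R=R_X$ with $\cH(X,R)<s'R$. Partition $[0,R]$ into equal intervals $J$, and let $v_J$ be the mean of $\dot X$ over $J$. If the partition is fine enough, the inequality $\cH(X,R)<s'R$ persists when the integral in \eqref{eq:H} is replaced by $\sum_J|J|(n\log2-I(v_J))$.

Cut each sign word of length $\lceil mR\rceil$ into corresponding blocks of lengths $m|J|+O(1)$, and call the list of block means its \emph{type}. The number of types is polynomial in $m$. At most $e^{l(n\log2-I(v))}$ blocks of length $l$ have mean $v$. If $X_m^\omega$ is close to $X$ and $m$ is large, the block means of $\omega$ are close to the $v_J$. By \eqref{eq:labels} and the continuity of $I$ and $T_i$, the path $X$ therefore has an open neighborhood $U_X$ such that, for all large $m$, the set $\{\omega:X_m^\omega\in U_X\}$ is covered by at most $e^{s'mR_X}$ balls of radius $e^{-mR_X}$.

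Finitely many of the $U_X$ cover the compact set of paths with $X(1)\in F$. If $\omega\in\Lambda(F)$, then a subsequence of $(X_m^\omega)$ converges to such a path, so $X^\omega_m$ lies in one of these finitely many neighborhoods for infinitely many $m$. For $s''>s'$ the series $\sum_me^{(s'-s'')mR_X}$ converge, and hence $\Lambda(F)$ has zero $s''$-dimensional Hausdorff measure.
\end{proof}

\subsection{Some lemmas}
We pass to logarithmic time. For a path $X$ and $u\in\R$, put
\[
x(u)=e^{-u}X(e^u),\qquad p(u)=\dot X(e^u)=x(u)+x'(u),\qquad y=x'-A_\tau x .
\]
Both $x$ and $p$ take values in $[-1,1]^n$, and $y$ measures the deviation of $x$ from the flow. Let
\[
s_0=n\log2+2n\nu(e^{-\ell_1}+e^{-\ell_2}),\qquad\delta(u)=e^{-u}\cH(X,e^u)-s_0 .
\]
Informally, \eqref{eq:B} is designed so that a small, slowly varying $x$ has
\[
\delta\approx-\tfrac12|y|^2+\gamma\tau^{10}\,x\cdot Gx-\gamma\|x\|_4^4 .
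\]
The next two lemmas, proved in Appendix \ref{sec:appendix}, are the precise statements that we use. The first concerns orbits of the flow.

\begin{lemma}\label{lem:orbit}
If $x(u)=\tau^5e^{uA_\tau}z$, then $\delta(u)=\gamma\tau^{20}\big(V_G(e^{uA_\tau}z)+O(\tau)\big)$, uniformly in $u\in\R$ and in $z$ from a bounded set.
\end{lemma}

For a general path we average over scales. Given $u_0\in\R$, put
\[
\varphi(u)=\frac{\tau^3}{\pi\cosh(\tau^3(u-u_0))},\qquad\av{f}=\int_\R\varphi(u)f(u)\,du .
\]
The weight $\varphi$ is a probability density, so $\inf\delta\le\av{\delta}$.

\begin{lemma}\label{lem:weighted}
If $N$ is large enough in terms of $n$, then for every path and every $u_0$,
\[
\av{\delta}\le\av{\gamma\tau^{10}\,x\cdot Gx-\gamma\|x\|_4^4-\tfrac18|y|^2+C\tau^{12}|x|^2+\frac{\gamma}{4n^2}\big(\tau^3|x|^4+|x|^6\big)} .
\]
\end{lemma}
\noindent We fix such an $N$.

\subsection{Lower bound}
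\begin{proposition}\label{prop:lower}
Let $X(t)=\tau^5\,t\,e^{(\log t)A_\tau}z$. Uniformly for $z$ in a bounded set,
\[
\dim_\chi\Lambda_X\ge s_0+\gamma\tau^{20}\Big(\inf_{t\in\R}V_G(e^{tA}z)-O(\tau)\Big).
\]
\end{proposition}
\begin{proof}
Since $\dot X=O(\tau^5)$, this follows from Lemma \ref{lem:orbit} and Proposition \ref{prop:types}(1).
\end{proof}

\subsection{Upper bound}
\begin{proposition}\label{prop:upper}
There is a constant $C_*$ such that, for every closed $F\subset\R^n$ and every $t_0\ge1$,
\[
\dim_\chi\Lambda(\tau^5F)\le s_0+\gamma\tau^{20}\max\Big\{0,\ \sup_{z\in F,\ |z|\le C_*}\ \min_{|t|\le t_0}V_G(e^{tA}z)+C_*\tau t_0\Big\}.
\]
\end{proposition}
\begin{proof}
We verify the hypothesis of Proposition \ref{prop:types}(2). Let $X$ be a path with $x(0)=X(1)=\tau^5z$, where $z\in F$. If $\delta$ takes a negative value there is nothing to prove, so assume $\delta\ge0$ on $\R$.

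We first show that $x$ nearly follows the flow. Since $|x|^2\le n$, the last term in Lemma \ref{lem:weighted} is at most $\frac\gamma{2n}|x|^4$. Also $\|x\|_4^4\ge|x|^4/n$. Thus, for every $u_0$,
\[
\tfrac18\av{|y|^2}+\tfrac\gamma{2n}\av{|x|^4}\le C\tau^{10}\av{|x|^2}\le\tfrac\gamma{4n}\av{|x|^4}+C'\tau^{20}.
\]
On the interval of length $\tau^{-3}$ centered at $u_0$ we have $\varphi\ge\tau^3/4$. Hence every interval $J$ of that length satisfies
\[
\min_J|x|\le C\tau^5,\qquad\int_J|y|\le\Big(\tau^{-3}\int_J|y|^2\Big)^{1/2}\le C\tau^7 .
\]
The matrices $e^{-uA_\tau}$ are orthogonal, and the derivative of $e^{-uA_\tau}x(u)$ has norm $|y(u)|$. Consequently $\xi=\tau^{-5}x$ satisfies
\begin{equation}\label{eq:track}
|\xi(u)|\le C,\qquad|\xi(u)-e^{uA_\tau}z|\le C(\tau^2+\tau^5|u|)\qquad(u\in\R).
\end{equation}
In particular, $|z|\le C$.

Now let $|t|\le t_0$, and center the weight at $u_0=\tau^{-4}t$. By \eqref{eq:track},
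\[
|\xi(u)-e^{tA}z|\le C\big(\tau t_0+\tau^4|u-u_0|\big),
\]
and $\av{\tau^4|u-u_0|}\le C\tau$. We apply Lemma \ref{lem:weighted} again, this time using $|x|\le C\tau^5$ and the fact that $V_G$ is Lipschitz on bounded sets. This gives
\[
\inf\delta\le\av{\delta}\le\gamma\tau^{20}\big(\av{V_G(\xi)}+C\tau^2\big)\le\gamma\tau^{20}\big(V_G(e^{tA}z)+C\tau t_0\big).
\]
It remains to minimize over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
The function $z\mapsto\inf_tV_G(e^{tA}z)$ is upper semicontinuous, vanishes at $0$, and tends to $-\infty$ at infinity. So it attains a maximum $\mu\ge0$. By Proposition \ref{prop:lower}, the lower limit of $(D(\chi)-s_0)/(\gamma\tau^{20})$ as $\tau\to0^+$ is at least $\mu$. By Proposition \ref{prop:upper} with $F=\R^n$, the upper limit is at most
\[
\max_{|z|\le C_*}\ \min_{|t|\le t_0}V_G(e^{tA}z)
\]
for every $t_0\ge1$. By compactness, the limit of this quantity as $t_0\to\infty$ is at most $\mu$. Finally, $D(\chi^0)=s_0$ because $D$ is continuous.
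\end{proof}

\begin{example}\label{ex:rational}
Let $n=4$ and $G=2\Id$, and let $e^{tA}$ rotate the two coordinate planes with angular speeds $1$ and $\alpha$. In polar coordinates $(r_j,\theta_j)$ on these planes,
\[
V_G=\sum_{j=1}^2\Big(1-(r_j^2-1)^2+\tfrac12r_j^4\sin^22\theta_j\Big).
\]
If $\alpha$ is irrational, every orbit is dense in its torus, and the limit in Theorem \ref{thm:flow} equals $2$. If $\alpha$ is rational, some closed orbit on the torus $r_1=r_2=1$ avoids the sixteen points where both sines vanish, and the limit exceeds $2$. Thus the Hausdorff dimensions of sponges in $\R^{17}$ distinguish rational from irrational numbers.
\end{example}

\section{Phase transitions of the Hausdorff dimension}\label{sec:kinks}
We now arrange a competition between two families of orbits, only one of which profits from resonance. Let $n=5$, and write $z\in\R^5$ as
\[
z_k=w+r_1\cos(\theta_1+2\pi k/3)\quad(k=1,2,3),\qquad(z_4,z_5)=r_2(\cos\theta_2,\sin\theta_2).
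\]
Here $w=w(z)=(z_1+z_2+z_3)/3$, and an angle is arbitrary when its radius vanishes. Let $A^\eps$ generate the orthogonal flow that fixes $w,r_1,r_2$ and sends
\[
(\theta_1,\theta_2)\mapsto\big(\theta_1+t,\ \theta_2+\tfrac12(1+\eps)t\big).
\]
Put $Q=\sqrt{3/8}\,r_1^2$, and define the symmetric matrix $G^\eps$ by
\[
z\cdot G^\eps z=\big(6+\tfrac1{12}\eps^2\big)w^2+6Q+Q\cos^2\theta_1+2r_2^2 .
\]
We have $z_1^4+z_2^4+z_3^4=3w^4+9w^2r_1^2+3wr_1^3\cos3\theta_1+\frac98r_1^4$. Therefore $V=V_{G^\eps}$ is given by
\begin{equation}\label{eq:V}
\begin{aligned}
V={}&3-3(w^2+Q-1)^2-(6\sqrt6-6)w^2Q+\tfrac1{12}\eps^2w^2\\
&+Q\cos^2\theta_1-3wr_1^3\cos3\theta_1+2r_2^2-r_2^4\big(1-\tfrac12\sin^22\theta_2\big).
\end{aligned}
\end{equation}
Write $V_-(z)=\min_{|t|\le40/\eps}V(e^{tA^\eps}z)$.

\begin{lemma}\label{lem:competition}
For all sufficiently small $\eps>0$, the following hold, where $q$ denotes an integer.
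\begin{enumerate}[(1)]
\item If $|z|\le C_*$ and $|w|\ge\frac12$, then $V_-(z)\le4+\frac1{12}\eps^2+\eps^4$. If moreover $|w|\le\frac34$, then $V_-(z)\le3.9$.
\item On some orbit with $w=1$, we have $V\ge4+\frac1{12}\eps^2$.
\item If $1/\eps=q+\frac1{10}$ and $|w|\le\frac12$, then $V_-(z)\le4+\frac1{20}\eps^2$.
\item If $1/\eps=q$, then $V\ge4+\frac16\eps^2$ on some orbit with $w=0$.
\end{enumerate}
The orbits in (2) and (4) are bounded independently of $\eps$.
\end{lemma}
\begin{proof}
(1) The times at which $\sin2\theta_2=0$ are spaced $\pi/(1+\eps)$ apart. From one to the next, $\theta_1$ moves by $-\pi\eps/(1+\eps)$ modulo $\pi$. So at one of these times in $[0,40/\eps]$ we have $|\cos\theta_1|\le\pi\eps$. At that time the terms of \eqref{eq:V} containing $r_2$ add up to at most $1$. The terms containing $\theta_1$ are $O(\eps Q)$, because $|\cos3\theta_1|\le3|\cos\theta_1|$ and $|z|\le C_*$. Since $(6\sqrt6-6)w^2\ge2$, we obtain
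\[
V_-(z)\le4-3(w^2+Q-1)^2-Q+\tfrac1{12}\eps^2w^2 .
\]
The first claim follows by maximizing $4-3(v-1)^2+\frac1{12}\eps^2v$ over $v=w^2+Q$. If $|w|\le\frac34$, then $Q\ge\frac18$ or $w^2+Q\le\frac{11}{16}$. In either case $V_-(z)\le4-\frac18+\eps^2$.

(2) Take $w=1$, $r_1=0$ and $r_2=1$.

(3) The times at which $\cos\theta_1=0$ are spaced $\pi$ apart. From one to the next, $2\theta_2$ moves by $10\pi/(10q+1)$ modulo $\pi$. Over $10q+1=10/\eps$ consecutive such times, it therefore runs through a full coset of the group generated by $\pi\eps/10$. So at one of these times in $[0,40/\eps]$ we have $|\sin2\theta_2|\le\pi\eps/20$. The terms containing $\theta_1$ then vanish, and those containing $r_2$ add up to at most
\[
\big(1-\tfrac12\sin^22\theta_2\big)^{-1}\le1+\sin^22\theta_2\le1+\tfrac1{40}\eps^2 .
\]
The first line of \eqref{eq:V} is at most $3+\frac1{48}\eps^2$, and $\frac1{40}+\frac1{48}<\frac1{20}$.

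(4) Take $w=0$, $Q=r_2=1$, $\theta_1=\frac\pi2+t$ and $2\theta_2=\frac\pi{2q}+(1+\eps)t$. Then $V=4+\sin^2t+\frac12\sin^22\theta_2$. When $t\in\pi\mathbb Z$, the distance from $2\theta_2$ to $\pi\mathbb Z$ is at least $\pi\eps/2$. Hence, for all $t$,
\[
\operatorname{dist}(2\theta_2,\pi\mathbb Z)+2\operatorname{dist}(t,\pi\mathbb Z)\ge\pi\eps/2,
\]
and so $|\sin2\theta_2|+2|\sin t|\ge\eps$. The Cauchy--Schwarz inequality gives $6(V-4)\ge\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kinks}]
Take $\tau=\eps^4$ and $\chi^\eps=\chi(A^\eps,G^\eps,\eps^4)$, which is analytic in $\eps$ near $0$. Let $\Gamma$ be as in the statement. For $\omega\in E^\N$, put $w_m(\omega)=w(X^\omega(m)/m)$, and define
\begin{align*}
\Lambda_0^\eps&=\big\{\omega:\ |w_m(\omega)|\text{ has an accumulation point in }[\tfrac12\eps^{20},\tfrac34\eps^{20}]\big\},\\
\Lambda_1^\eps&=\big\{\omega:\ \limsup_m|w_m(\omega)|\le\tfrac58\eps^{20}\big\},\qquad\Lambda_2^\eps=E^\N\setminus\Lambda_1^\eps .
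\end{align*}
Write $\dim_{\Gamma(\eps)}\Lambda_l^\eps=s_0+\gamma\eps^{80}\mu_l(\eps)$ for $l=0,1,2$.

We first estimate the $\mu_l$. By Lemma \ref{lem:holder}, replacing $\Gamma(\eps)$ by $\chi^\eps$ changes $\mu_l$ by $O(\eps^3)$. We apply Proposition \ref{prop:upper} with $t_0=40/\eps$, so that $\tau t_0=O(\eps^3)$, and use the relations
\begin{gather*}
\Lambda_0^\eps=\Lambda\big(\tau^5\{\tfrac12\le|w|\le\tfrac34\}\big),\qquad\Lambda_2^\eps\subset\Lambda\big(\tau^5\{|w|\ge\tfrac12\}\big),\\
\Lambda_1^\eps\subset\Lambda_0^\eps\cup\Lambda\big(\tau^5\{|w|\le\tfrac12\}\big).
\end{gather*}
The flow preserves $w$, so the set $\Lambda_X$ of Proposition \ref{prop:lower} lies in $\Lambda_1^\eps$ if $w(z)=0$, and in $\Lambda_2^\eps$ if $w(z)=1$. Lemma \ref{lem:competition} now gives
\begin{align*}
\mu_0(\eps)&\le3.9+O(\eps^3),&\mu_1(\eps)&\ge4+\tfrac16\eps^2-O(\eps^3)&&\text{if }1/\eps=q,\\
\mu_2(\eps)&=4+\tfrac1{12}\eps^2+O(\eps^3),&\mu_1(\eps)&\le4+\tfrac1{20}\eps^2+O(\eps^3)&&\text{if }1/\eps=q+\tfrac1{10}.
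\end{align*}
In particular, for all small $\eps$,
\begin{equation}\label{eq:middle}
\dim_{\Gamma(\eps)}\Lambda_0^\eps<D(\Gamma(\eps)).
\end{equation}

Next we find a parameter at which both $\Lambda_1^\eps$ and $\Lambda_2^\eps$ have full dimension. Fix a large $q$, let $J=[(q+\frac1{10})^{-1},q^{-1}]$, and put
\[
J_l=\{\eps\in J:\ \dim_{\Gamma(\eps)}\Lambda_l^\eps=D(\Gamma(\eps))\}\qquad(l=1,2).
\]
These two sets cover $J$, and by the estimates above each contains an endpoint of $J$. They are also closed. Indeed, suppose that $\eps'\in J_l$ tends to $\eps$. Then eventually $\Lambda_l^{\eps'}\subset\Lambda_l^\eps\cup\Lambda_0^\eps$. By Lemma \ref{lem:holder}, this union has full dimension at $\Gamma(\eps)$, and \eqref{eq:middle} gives $\eps\in J_l$. Since $J$ is connected, there is an $\eps\in J_1\cap J_2$. Fix it and write $\chi=\Gamma(\eps)$.

Finally, we show that $D$ has a corner at $\chi$. The accumulation points of $w_m(\omega)$ form an interval, because $w_{m+1}-w_m\to0$. Removing $\Lambda_0^\eps$ from $\Lambda_1^\eps$ and $\Lambda_2^\eps$ and using \eqref{eq:middle}, we find $\varsigma\in\{-1,1\}$ such that both sets
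\[
\Lambda'=\big\{\limsup_m|w_m|\le\tfrac12\eps^{20}\big\},\qquad\Lambda''=\big\{\liminf_m\varsigma w_m\ge\tfrac34\eps^{20}\big\}
\]
have $\dim_\chi$ equal to $D(\chi)$. Define a direction $\eta$ in parameter space by $\eta_i(a)=\varsigma\eps^{-20}c_i\,w(\sigma)$, where $\sigma$ is the sign carried by $a\in\cA_i$. Then $S_m\eta_i=\varsigma\eps^{-20}c_i\,m\,w_m$. For large $q$, \eqref{eq:ratio} gives $0.9\le S_m\chi_i/(mc_i)\le1.1$. Hence, for every $i$,
\[
\limsup_m\frac{S_m\eta_i}{S_m\chi_i}\le\frac35\ \text{ on }\Lambda',\qquad\liminf_m\frac{S_m\eta_i}{S_m\chi_i}\ge\frac23\ \text{ on }\Lambda'' .
\]
Applying Lemma \ref{lem:holder} to $\Lambda'$ and to $\Lambda''$, we get for small $h>0$
\[
D(\chi+h\eta)\ge\frac{D(\chi)}{1+\frac35h},\qquad D(\chi-h\eta)\ge\frac{D(\chi)}{1-\frac23h}.
\]
It follows that $D(\chi+h\eta)+D(\chi-h\eta)-2D(\chi)\ge\frac1{15}hD(\chi)$. Since $D(\chi)>0$, the function $D$ is not differentiable at $\chi$.
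\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $D$ is differentiable on $U\setminus Z$. Let $P$ be the Taylor polynomial of degree $82$ of $\chi^\eps$ at $0$. For $v$ in the closed unit ball of the parameter space, put $\Gamma_v(\eps)=P(\eps)+\eps^{83}v$. Choose $k_0$ so that $\Gamma_v([0,1/k_0])\subset U$ for all such $v$.

By the assumption on $Z$, the set $\{\eps\in[0,1/k_0]:\Gamma_v(\eps)\in Z\}$ is a finite union of points and intervals. By Theorem \ref{thm:kinks} it accumulates at $0$, so it contains all small $\eps>0$. Thus the closed sets $\{v:\Gamma_v(1/k)\in Z\}$, $k\ge k_0$, cover the ball. By Baire's theorem, one of them has an interior point. Then so does $Z$, which is a contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}
The irregularity found here comes from the infimum over scales in the Hausdorff dimension. A class of sequences is only as large as it appears at its worst scale, and a closed orbit can avoid bad scales that a dense orbit must meet. Our construction needs many coordinates, and it leaves the following questions open.
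\begin{itemize}
\item Is $D$ piecewise analytic for some $d$ with $3\le d\le20$, in particular for $d=3$?
\item Does Corollary \ref{cor:main} hold for sponges whose contraction ratios are strictly ordered, in the same way for every digit? In our examples the order of the coordinates $(j,k,+)$ and $(j,k,-)$ depends on the digit.
\item Is $D$ analytic on a dense open set? By Corollary \ref{cor:main}, the complement of such a set cannot in general be subanalytic.
\end{itemize}

\appendix
\section{Proofs of auxiliary lemmas}\label{sec:appendix}
Both proofs start from an exact formula for $\delta$. Write $(\mathcal Kf)(u)=\int_0^\infty e^{-v}f(u-v)\,dv$, so that $x=\mathcal Kp$. For a small matrix $B$, put $Y=(\Id+B)X$, let $t_{k,\pm}(r)$ solve $t\mp(BX(t))_k=r$, and set
\[
\Delta_B(u)=e^{-u}\sum_{k=1}^n\Big(Y_k\big(t_{k,+}(e^u)\big)-Y_k\big(t_{k,-}(e^u)\big)\Big).
\]
For $i=(j,k,\pm)$, $B=B_j$ and $r=e^{-\ell_j}R$, we have $T_i=t_{k,\pm}(r)$ and $T_i\pm X_k(T_i)=r\pm Y_k(T_i)$. Hence \eqref{eq:H} becomes
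\begin{equation}\label{eq:delta}
\delta(u)=-\big(\mathcal K\,I(p)\big)(u)+\sum_{j=1}^2\nu e^{-\ell_j}\Delta_{B_j}(u-\ell_j).
\end{equation}

\subsection{Proof of Lemma \ref{lem:orbit}}
Consider $X(t)=\theta\,t\,e^{(\log t)A'}z$, with $A'$ antisymmetric and $\theta$ small. By the implicit function theorem, $\Delta_B(0)$ is a smooth function of $(\theta,A',B,z)$. It is even in $\theta$, since changing the sign of $\theta$ exchanges $t_{k,+}$ with $t_{k,-}$ and changes the sign of $Y$. As $t_{k,\pm}(1)=1\pm(Bx(0))_k+O(\theta^2)$, its term of order $\theta^2$ is $2\,p(0)\cdot(B+B^TB)x(0)$. When $A'=0$ and $B=\beta\Id$, we have $t_{k,\pm}(1)=(1\mp\beta\theta z_k)^{-1}$, so that
\[
\Delta_B(0)=\sum_k\frac{2(\beta+\beta^2)\theta^2z_k^2}{1-\beta^2\theta^2z_k^2}.
\]
In general, the coefficient of $\theta^4$ is therefore $2(\beta+\beta^2)\beta^2\|z\|_4^4+O(\|A'\|+\|B-\beta\Id\|)$.

Now take $\theta=\tau^5$ and $A'=A_\tau$. Shifting $u$ amounts to rotating $z$. So \eqref{eq:beta}, \eqref{eq:B} and \eqref{eq:Bsize} give, at every $u$,
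\[
\nu e^{-\ell_j}\Delta_{B_j}=g_j\,p\cdot Mx+\tfrac12g_j\beta_j^2\|x\|_4^4+O(\tau^{23}).
\]
Here $p=x+A_\tau x$. By antisymmetry, $|p|^2=|x|^2+|A_\tau x|^2$ is constant in $u$, and
\[
p\cdot Mx=\tfrac12|p|^2+\gamma\tau^{10}\,p\cdot Gx=\tfrac12|p|^2+\gamma\tau^{10}\,x\cdot Gx+O(\tau^{24}).
\]
Moreover, $I(p)=\frac12|p|^2+\frac1{12}\|x\|_4^4+O(\tau^{24})$. Shifting $u$ by $v$ changes $\|x\|_4^4$ and $\tau^{10}x\cdot Gx$ by $O(\tau^{24}|v|)$. On substituting into \eqref{eq:delta}, the terms $\frac12|p|^2$ cancel, and we are left with
\[
\delta=\gamma\tau^{10}\,x\cdot Gx-\gamma\|x\|_4^4+O(\tau^{23}).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:weighted}}
Put $\lambda=\tau^3$, and recall that $\|A_\tau\|\le\lambda$. In this proof, all implied constants depend only on $n$; in particular, they are independent of $N$. The weight satisfies $\varphi^{(m)}=O(\lambda^m\varphi)$ for $m\le4$, and $\varphi(u+v)\le e^{\lambda|v|}\varphi(u)$. Define
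\[
\varphi_j(u)=\varphi(u+\ell_j),\qquad\bar\varphi=g_1\varphi_1+g_2\varphi_2,\qquad\hat\varphi(u)=\int_0^\infty e^{-v}\varphi(u+v)\,dv .
\]
Taylor's formula and \eqref{eq:gauss} give
\begin{gather*}
\bar\varphi=\varphi+\tfrac12\varphi'+\tfrac14\varphi''+\tfrac18\varphi'''+O(\lambda^4\varphi),\qquad\bar\varphi'=\varphi'+\tfrac12\varphi''+\tfrac14\varphi'''+O(\lambda^4\varphi),\\
\hat\varphi=\varphi+\varphi'+O(\lambda^2\varphi).
\end{gather*}
Hence $\hat\varphi\ge\frac34\varphi$, and
\begin{equation}\label{eq:weights}
\bar\varphi-\tfrac12\bar\varphi'=\varphi+O(\lambda^4\varphi),\qquad\bar\varphi-\tfrac12\varphi-\tfrac12\hat\varphi=O(\lambda^2\varphi),\qquad\bar\varphi-\hat\varphi=O(\lambda\varphi).
\end{equation}

\subsubsection*{The counting coordinates}
Fix $j$, and write $B=B_j$, $\zeta=Bx$ and $\psi(r)=r^{-2}\varphi_j(\log r)$. We have $t<t_{k,\pm}(r)$ if and only if $t\mp(BX(t))_k<r$. Fubini's theorem, which applies because $\int_0^\infty r\psi(r)\,dr=1$, therefore gives
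\[
\int_\R\varphi_j\Delta_B\,du=\sum_k\int_0^\infty\dot Y_k(t)\int_{t-(BX(t))_k}^{t+(BX(t))_k}\psi(r)\,dr\,dt .
\]
Put $t=e^u$, so that $(BX(t))_k=t\zeta_k(u)$, where $|\zeta_k|\le\frac1{20}$. We have $\psi''(t)=t^{-4}(6\varphi_j-5\varphi_j'+\varphi_j'')(u)$, and $\psi^{(4)}=O(t^{-6}\varphi_j(u))$ on $[t/2,2t]$. By Taylor's formula, the inner integral equals
\[
t^{-1}\varphi_j(u)\Big(2\zeta_k+2\zeta_k^3+O\big(\lambda|\zeta_k|^3+|\zeta_k|^5\big)\Big).
\]
We multiply by $\nu e^{-\ell_j}$ and use $\dot Y=(\Id+B)p$. By \eqref{eq:B}, the terms $2\zeta_k$ contribute exactly $g_j\int\varphi_j\,p\cdot Mx$. For the other terms, \eqref{eq:Bsize} and $p=x+A_\tau x+y$ give
\[
\zeta_k^3=\beta_j^3x_k^3+O(\nu^{-3}\lambda|x|^3),\qquad\dot Y_k=(1+\beta_j)x_k+O(\lambda|x|+|y|).
\]
We also have $\zeta=O(\nu^{-1}|x|)$, $\varphi_j=(1+O(\lambda))\varphi$, $|x|^2\le n$, and $|y||x|^3\le|y|^2+|x|^6$. Summing over $j$ and using \eqref{eq:beta}, we find that the sum in \eqref{eq:delta} has weighted average
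\begin{equation}\label{eq:counting}
\int\bar\varphi\;p\cdot Mx+\big(\tfrac1{12}-\gamma\big)\av{\|x\|_4^4}+O(\nu^{-2})\av{\lambda|x|^4+|x|^6+|y|^2}.
\end{equation}

\subsubsection*{The sign coordinates}
We have $I(p)\ge\frac12|p|^2+\frac1{12}\|p\|_4^4$, and $\mathcal K\|p\|_4^4\ge\|x\|_4^4$ by Jensen's inequality. Moreover, $|p|^2=|x|^2+(|x|^2)'+|x'|^2$, and $\mathcal K(f+f')=f$ for every bounded Lipschitz function $f$. Since $\av{\mathcal Kf}=\int\hat\varphi f$, we obtain
\begin{equation}\label{eq:sign}
-\av{\mathcal K\,I(p)}\le-\tfrac12\av{|x|^2}-\tfrac12\int\hat\varphi\,|x'|^2-\tfrac1{12}\av{\|x\|_4^4}.
\end{equation}

\subsubsection*{Completing the square}
Let $f=\frac12|x|^2+x\cdot G_\tau x$. Then $p\cdot Mx=f+\frac12f'+x'\cdot A_\tau x$. Integration by parts and \eqref{eq:weights} give
\[
\int\bar\varphi\,\big(f+\tfrac12f'\big)=\av{f}+O(\lambda^4)\av{|x|^2}.
\]
After substituting $x'=y+A_\tau x$, the first term of \eqref{eq:counting} and the first two terms on the right of \eqref{eq:sign} add up to
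\begin{multline*}
\gamma\tau^{10}\av{x\cdot Gx}+O(\lambda^4)\av{|x|^2}+\int\big(\bar\varphi-\tfrac12\varphi-\tfrac12\hat\varphi\big)|A_\tau x|^2\\
+\int(\bar\varphi-\hat\varphi)\;y\cdot A_\tau x-\tfrac12\int\hat\varphi\,|y|^2 .
\end{multline*}
By \eqref{eq:weights}, the first integral is $O(\lambda^4)\av{|x|^2}$. The second is $O(\lambda^2)\av{|x||y|}$, and hence at most $\frac18\av{|y|^2}+O(\lambda^4)\av{|x|^2}$. The last term is at most $-\frac38\av{|y|^2}$. Altogether,
\[
\av{\delta}\le\av{\gamma\tau^{10}\,x\cdot Gx-\gamma\|x\|_4^4-\tfrac14|y|^2+C\lambda^4|x|^2}+C\nu^{-2}\av{\lambda|x|^4+|x|^6+|y|^2},
\]
with $C$ depending only on $n$. Choose $N$ so that $C\nu^{-2}\le1/(96n^2)$. This number is at most $\gamma/(4n^2)$ and at most $\frac18$, and the lemma follows. \qed

\end{document}
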